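# Optimal many-body population trapping at half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles that decay into a common continuum can protect one another by interference. In a half-filled lattice this population trapping has been associated, through calculations on about ten sites, with the Majumdar–Ghosh dimer state. Whether another state of a large system can decay much more slowly has remained unclear. In this article we prove that none can. If the continuum acts coherently over $\ell$ sites, every half-filled state of a chain decays at a rate per site of at least a constant times $\gamma_0/\ell^2$, where $\gamma_0$ is the single-site rate. The dimer state attains this order. The bound holds for every system size and every number-conserving interaction. For planar lattices we obtain the same exponent. The proof rests on a general property of spin-1/2 chains: the transverse structure factor cannot vanish faster than $q^2$ on average.

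## 1. Introduction

When several bound states are coupled to one continuum, their decay amplitudes may cancel and part of the population stays bound. This effect, coherent population trapping, is well known in quantum optics [1]. Dutta, Lewenstein and Zakrzewski [2] carried it over to pairs of polar molecules in an optical lattice, with the highly excited Bloch bands playing the role of the continuum. They showed that a pair is stabilized by antisymmetric delocalization over two sites. They then argued that the trapped state at half filling is the Majumdar–Ghosh (MG) dimer state [3], and supported this by diagonalizing an eight-site system.

The same question arises for arrays of quantum emitters. There the slowest states with few excitations are well understood [4, 5]. For atoms coupled to a waveguide, Poshakinskiy and Poddubny [6] found, by numerics on about ten atoms and a counting argument, that subradiance ends at half filling and that the last subradiant state is dimerized. Multilevel analogues were studied in [7]. Antiferromagnetic correlations have now been observed in the late decay of planar arrays [8]. General bounds are available for the *largest* emission rate [9] and for the decay of correlations under strong driving [10].

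These works do not determine the *smallest* decay rate of a large half-filled system. The dimer state cancels only the uniform part of the emission amplitude. One might hope that larger entangled clusters cancel its higher multipoles too, and live far longer.

We show that this cannot happen. In one dimension the MG state is optimal up to a constant factor, among all states and for all system sizes. In two dimensions a dimer covering has the optimal exponent.

The underlying result is a lower bound on the spin structure factor at small wave vector. Earlier bounds of this type involve additional data, such as the fluctuations of a conjugate observable [11] or a Chern number [12]. Ours holds for every translation-invariant state. Its algebraic seed is the observation of Glorioso et al. [13] that conserving a non-Abelian dipole moment forces the conservation of all higher moments. Generating sharp spatial profiles from noncommuting rotations is also familiar from pulse design [14], and slow twists go back to Lieb, Schultz and Mattis [15]. What we add is a quantitative multiscale argument that yields the sharp order.

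## 2. The model

We consider hard-core bosons $b_x$ on a box $\Lambda\subset\mathbb Z^d$, $d=1,2$, with open boundaries. They may be two-level emitters, or molecular pairs restricted to one local pair state, as in the effective model of [2]. After Markovian elimination of the continuum, the amplitude for no loss evolves with the generator

$$
\mathcal M=-iH-\tfrac12\hat\Gamma,\qquad \hat\Gamma=\sum_{x,y\in\Lambda}\Gamma(x-y)\,b_x^\dagger b_y . \tag{1}
$$

Here $H$ is any Hamiltonian that conserves $\hat N=\sum_x b_x^\dagger b_x$. It may contain tunneling, disorder and long-range dipolar forces. The total decay rate of a state is $\langle\hat\Gamma\rangle$.

The decay matrix is real and even, with

$$
\Gamma(r)=\int_{[-\pi,\pi]^d}\frac{dq}{(2\pi)^d}\,\tilde\Gamma(q)e^{iq\cdot r},\qquad \tilde\Gamma\ge0,\qquad \gamma_0=\Gamma(0).
$$

We say that the continuum is coherent over $\ell\ge1$ sites if, for some constants $\alpha,\alpha'>0$,

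$$
\tilde\Gamma(q)\ge\alpha\gamma_0\ell^d\quad\text{for }|q|\le1/\ell, \tag{2}
$$

$$
\gamma_0-\Gamma(e_1)\le\alpha'\gamma_0\ell^{-2}, \tag{3}
$$

where $e_1$ is a unit lattice vector. The lower bound uses only (2). It assumes nothing about $\tilde\Gamma$ outside the window, where all modes may be perfectly dark.

In spin language $b_x=S_x^1-iS_x^2$, and

$$
\hat\Gamma=\gamma_0\Big(\hat N-\frac{|\Lambda|}2\Big)+\sum_{x,y}\Gamma(x-y)\,\big(S^1_xS^1_y+S^2_xS^2_y\big). \tag{4}
$$

## 3. Longest-lived configurations

### 3.1. Dimer states

Let the side of $\Lambda$ along $e_1$ be even. Cover $\Lambda$ with dimers $(b_x^\dagger-b_{x+e_1}^\dagger)|0\rangle/\sqrt2$. For $d=1$ this is the MG state. The correlator $\langle b_x^\dagger b_y\rangle$ equals $1/2$ on a site, $-1/2$ across a dimer, and zero otherwise. Hence

$$
\frac{\langle\hat\Gamma\rangle_{\rm dimer}}{|\Lambda|}=\frac{\gamma_0-\Gamma(e_1)}2\le\frac{\alpha'}2\,\gamma_0\,\ell^{-2}. \tag{5}
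$$

### 3.2. A bound for all many-body states

**Theorem 1.** *There are constants $c>0$ and, for each $\epsilon>0$, $c_\epsilon>0$ such that condition (2) implies, on every box,*

$$
\hat\Gamma\ \ge\ \gamma_0\Big(\hat N-\frac{|\Lambda|}2\Big)+\alpha\gamma_0\,\lambda_d(\ell)\,|\Lambda|,\qquad
\lambda_1=c\,\ell^{-2},\quad \lambda_2=c_\epsilon\,\ell^{-2-\epsilon}. \tag{6}
$$

Let $\gamma_{\min}$ be the smallest decay rate per site at half filling. Equations (5) and (6) give, for a chain,

$$
c\,\alpha\,\gamma_0\,\ell^{-2}\ \le\ \gamma_{\min}\ \le\ \tfrac12\alpha'\gamma_0\,\ell^{-2}.
$$

In the plane, at fixed $\alpha$ and $\alpha'$, they give $\gamma_{\min}=\gamma_0\ell^{-2+o(1)}$ as $\ell\to\infty$.

The squared norm of a state obeys $\frac{d}{dt}\|\Psi\|^2=-\langle\Psi|\hat\Gamma|\Psi\rangle$. Therefore every half-filled state survives with probability at most $\exp(-\alpha\gamma_0\lambda_d|\Lambda|t)$, whatever $H$ is. In particular, the bound applies to all half-filled eigenstates of $\mathcal M$.

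Theorem 1 follows from a statement about infinite spin systems. For a translation-invariant state of spins 1/2 on $\mathbb Z^d$, define the transverse structure factor as the positive measure $\mathsf S$ with

$$
\langle S_0^1S_r^1+S_0^2S_r^2\rangle=\int e^{iq\cdot r}\,\mathsf S(dq).
$$

Its total mass is $1/2$. Let $W(\ell)=\mathsf S(\{|q|\le1/\ell\})$.

**Theorem 2.** *For every translation-invariant state and every $\ell\ge1$,*

$$
W(\ell)\ge c\,\ell^{-3}\quad(d=1),\qquad W(\ell)\ge c_\epsilon\,\ell^{-4-\epsilon}\quad(d=2). \tag{7}
$$

To deduce Theorem 1, take any state on $\Lambda$ and average it over rotations about the third spin axis. This leaves both terms of (4) unchanged and makes $\langle S^1_x\rangle=\langle S_x^2\rangle=0$. Tile $\mathbb Z^d$ with independent copies of the result and average over translations. Different copies have no transverse correlations. The last term of (4), per site, therefore equals $\int\tilde\Gamma\,d\mathsf S\ge\alpha\gamma_0\ell^dW(\ell)$, and (6) follows.

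### 3.3. Origin of the bound

We outline the proof of Theorem 2, which is given in full in the Appendices.

If $W(\ell)$ is small, the state is almost unchanged by spin rotations that vary slowly in space. Such rotations do not commute, so their products include rotations that vary on shorter scales. At the lattice scale one reaches a contradiction, because no state is almost invariant under all rotations of a single spin 1/2.

The difficulty is to descend in scale without losing too much. Appendix A does so with a loss of an arbitrarily small power of the scale, which settles $d=2$. Appendix B removes the loss for $d=1$. It uses a local spin flip to reverse the slope of a twist, and so folds one long twist into many short ones. Averaging over the random directions of the folds compares different scales with a factor that tends to one.

### 3.4. Emitter arrays and singlet states

For atoms in free space with spacing $a$ and resonant wave number $k_0<2/a$, the function $\tilde\Gamma$ is supported in the light cone $|q|\le k_0a$. Its explicit form [4] satisfies (2) and (3) with $\ell=2/(k_0a)$ and numerical constants $\alpha,\alpha'$. This covers chains, and square arrays with in-plane dipoles. The smallest emission rate per atom of a half-excited chain is therefore of order $\gamma_0(k_0a)^2$, uniformly in its length. For a square array the exponent is the same.

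Theorem 1 also covers boxes much shorter than $\ell$. Take $\Gamma(r)=\gamma_0\sin(r/\ell)/(r/\ell)$, for which $\alpha=\pi$. In a singlet state of a chain, expansion of (4) gives

$$
\langle\hat\Gamma\rangle=\frac{\gamma_0}{3\ell^2}\langle P_1^2+P_2^2\rangle+O(\ell^{-4}),\qquad P_\mu=\sum_xx\,S_x^\mu .
$$

Letting $\ell\to\infty$ in (6), we find that **every singlet obeys**

$$
\langle P_1^2+P_2^2\rangle\ge3\pi c\,|\Lambda| .
$$

The MG state has $\langle P_1^2+P_2^2\rangle=|\Lambda|/4$. In a waveguide, where $\Gamma(r)=\gamma_0\cos\varphi r$, a singlet emits at the rate $\gamma_0\varphi^2\langle P_1^2+P_2^2\rangle+O(\varphi^4)$. Thus no singlet improves the leading coefficient of the dimer product in [6] by more than a fixed factor, however long the array.

## 4. Discussion

We have determined how strongly interference can suppress the decay of a half-filled lattice. In a chain the suppression is at most of order $\ell^2$, and nearest-neighbour dimers already achieve it. This turns the small-system evidence of [2, 6] into a statement about all states and all sizes. Theorem 2 also shows that, unlike a classical density [16], two spin components of a chain cannot both be hyperuniform with an exponent above two.

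Optimality up to a constant is the most one can claim in general. If $\Gamma(r)=0$ for $|r|\ge2$, a Jordan–Wigner transformation gives $\gamma_{\min}\to\gamma_0/2-2\Gamma(1)/\pi$ for long chains. For $\Gamma(1)>0$ this lies below the dimer value $\gamma_0/2-\Gamma(1)/2$.

The result has limits. Our constant $c$ is extremely small, and we take the decay matrix as given rather than computing it for a molecular species. Equation (5) is an instantaneous rate. For $H=0$ it also bounds the survival probability from below, by Jensen's inequality, but a general $H$ may drive the dimers into faster states. We do not know whether the $\epsilon$ in two dimensions can be removed.

## Appendix A: Rotations on shorter scales

### The cost of a rotation

Fix a translation-invariant state $\omega$. In the Appendices, $\langle\cdot\rangle$ denotes its average over global SU(2) rotations. For a real, finitely supported function $f$ and a local unitary $U$, set

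$$
Q(f)=\sum_xf(x)S_x^3,\qquad K(f)=\langle\min(1,Q(f)^2)\rangle^{1/2},\qquad D(U)=\langle(U-1)^\dagger(U-1)\rangle^{1/2}.
$$

We write $D(f)=D(e^{iQ(f)})$. Neither $K(f)$ nor $D(f)$ depends on the choice of spin axis, or changes under lattice translations of $f$.

The triangle inequality gives $D(UV)\le D(U)+D(V)$, and $D(U^\dagger)=D(U)$. Conjugating $U$ by $R$ thus changes $D(U)$ by at most $2D(R)$. We also have

$$
K(f+f')\le K(f)+K(f'),\qquad K(tf)\le\max(1,|t|)K(f),\qquad K(f)\le\textstyle\sum_x|f(x)|,
$$

$$
\tfrac12D(f)\le K(f)\le2\sup_{0\le\xi\le1}D(\xi f). \tag{A1}
$$

The last inequality follows from $\int_0^1|e^{i\xi y}-1|^2d\xi=2(1-\sin y/y)\ge\frac14\min(1,y^2)$.

A *profile* is a smooth real function $\phi$ supported in $(-4,4)^d$, and $\phi_u(x)=\phi(x/u)$. Fix a smooth $0\le\chi\le1$, supported in $(-1,1)^d$ and equal to one on $[-\frac12,\frac12]^d$. The *basic profiles* are

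$$
\mathcal B=\{\chi(x),\ \chi(x/2),\ x_\mu\chi(x/4)\ (\mu=1,\dots,d)\}.
$$

Constants $C$ may depend on fixed exponents and on bounds for finitely many derivatives of the profiles. They never depend on the state or the scale.

### Multiplying two functions

**Lemma 1.** *Let $\kappa,p>0$ and $n\ge1$. Let $|f|\le1$ be supported in $[-4n,4n]^d$. For any finitely supported $v$ and any constant $v_0$,*

$$
K\big(f\cos(v+v_0)\big)\le Cn^\kappa[K(f)+K(v)]+Cn^{-p}.
$$

*Proof.* Put $A_\pm=\frac12\sum_xf\,[\cos(v+v_0)S_x^1\pm\sin(v+v_0)S_x^2]$. The unitary $e^{itA_\pm}$ is a rotation by $tf/2$ about a fixed axis, conjugated by $e^{\mp iQ(v)}$. So $D(e^{itA_\pm})\le C[K(f)+K(v)]$ for bounded $t$.

We use Suzuki's product formulas [17]. For each $r$ there are finitely many real numbers $a_j,b_j$ such that

$$
\Big\|e^{it(X+Y)}-\prod_je^{ita_jX}e^{itb_jY}\Big\|\le C_r|t|^{r+1}
$$

for Hermitian $X,Y$ of norm at most one and $|t|\le1$.

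Apply this on every site, with $\lceil n^\kappa\rceil$ time steps, to $e^{i\xi(A_++A_-)}$ with $0\le\xi\le1$. There are $O(n^\kappa)$ factors $e^{itA_\pm}$. The total norm error is $O(n^{d-\kappa r})$, which is $O(n^{-p})$ for large $r$. Since $A_++A_-=\sum_xf\cos(v+v_0)S_x^1$, the claim follows from (A1). ∎

### Refining the scale

**Lemma 2.** *Let $\kappa,p>0$ and $n^\kappa\le A\le n$. Suppose $K(A\psi_n)\le\varepsilon$ for all $\psi\in\mathcal B$. Then, for every profile $\phi$,*

$$
K(A^{d/2}\phi_{n/A})\le Cn^\kappa(\varepsilon+n^{-p}).
$$

*Proof.* We may assume that $n$ is large and $|\phi|\le1$. Choose an integer $k\ge2d/\kappa$, and put $\kappa'=\kappa/[2(k+d+2)]$ and $u=n/A$. Define the integers

$$
L_k=\lceil8u\rceil,\qquad B=\lceil(2n/L_k)^{1/k}\rceil,\qquad L_j=B^{k-j}L_k .
$$

Then $B$ is large, $B\le2n^{1/k}$, and $2n\le L_0\le3n$.

*Random multipliers.* A cell of level $j$ is a cube of side $L_j$ centred at a point $z\in L_j\mathbb Z^d$. For $1\le j<k$, place in it the bump $\chi(2(x-z)/L_j)$. For $j=k$, place in it the bump $\phi_u(x-z)$.

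Give these bumps random signs that are periodic with period $L_{j-1}$ and otherwise independent, also between levels. Let $V_j$ be one half of their signed sum, and let $v_j=\arcsin V_j$.

The function $v_j$ has period $L_{j-1}$. Its Fourier coefficients obey $|\hat v_j(\nu)|\le C_r(1+|\nu|/B)^{-r}$ for every $r$. Discarding the modes with $|\nu|>Bn^{\kappa'}$ therefore changes $K(\chi_{2n}v_j)$ by $O(n^{-p})$.

Each remaining wave vector satisfies $|q|\le n^{\kappa'}A/n$. By hypothesis, $K(q\cdot x\,\chi_{4n})\le Cn^{\kappa'}\varepsilon$. Since $\chi_{4n}=1$ on the support of $\chi_{2n}$, Lemma 1 gives

$$
K\big(\chi_{2n}\cos(q\cdot x+v_0)\big)\le Cn^{2\kappa'}(\varepsilon+n^{-p}).
$$

Summing over modes,

$$
K(\chi_{2n}v_j)\le C(Bn^{\kappa'})^dn^{2\kappa'}(\varepsilon+n^{-p}).
$$

Set $f_0=\chi_n$ and $f_j=f_{j-1}V_j=f_{j-1}\sin(\chi_{2n}v_j)$. Applying Lemma 1 $k$ times gives, for every choice of signs,

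$$
K(f_k)\le Cn^\kappa(\varepsilon+n^{-p}). \tag{A2}
$$

*Averaging over signs.* All the operators $Q(f)$ commute, so we may treat them as random variables. The variable $Q(f_k)$ is a multilinear polynomial of degree $k$ in the signs. Let $Z=\mathbb E_sQ(f_k)^2$, which is the sum of the squares of its coefficients.

Bonami's inequality [18] states that $\mathbb E_sQ(f_k)^4\le9^kZ^2$. By the Paley–Zygmund inequality, $Q(f_k)^2\ge Z/2$ with probability at least $9^{-k}/4$. Hence

$$
\min(1,Z)\le C\,\mathbb E_s\min(1,Q(f_k)^2). \tag{A3}
$$

Now choose a level-1 cell inside the region where $\chi_n=1$. Choose a level-2 cell inside the region where the bump of the first cell equals one, and continue to level $k$. There are at least $(B/4)^d$ choices at each level, so there are $G\ge A^d/C$ such chains.

At each level, all other periodic copies of the chosen bump lie outside the support of its parent. The coefficient of the chain's monomial is therefore $2^{-k}Y_i$, where $Y_i$ is a lattice translate of $Q(\phi_u)$. Thus $Z\ge4^{-k}\sum_{i=1}^GY_i^2$. By concavity and translation invariance,

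$$
K(\sqrt G\,\phi_u)^2=\frac1G\sum_i\langle\min(1,GY_i^2)\rangle\le\Big\langle\min\Big(1,\sum_iY_i^2\Big)\Big\rangle .
$$

Together with (A2) and (A3), this proves the lemma. ∎

On the lattice, $\chi_1$ is the indicator of one site. Since $(S^3_0)^2=1/4$, we have $K(b\chi_1)=1$ for $b\ge2$. Lemma 2 with $A=n$, $\kappa=1$ and $p=2$ therefore gives, for all large $n$,

$$
\max_{\psi\in\mathcal B}K(n\psi_n)\ge\frac1{Cn}. \tag{A4}
$$

### From the structure factor to the cost

Let $I(f)^2=\int|\hat f|^2d\mathsf S$, where $\hat f$ is the lattice Fourier transform. In the original state $\omega$, a rotation by $f$ about axis 1 or 2 has displacement $D$ at most $I(f)$.

Suppose $f$ is supported in $[-4n,4n]^d$. A rotation by $f$ about any other axis is obtained by conjugating with two rotations, about axes 1 and 2, whose angles are $t_1\chi_{8n}$ and $t_2\chi_{8n}$ with $|t_i|\le\pi$. Averaging over the axis gives

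$$
D(\xi f)\le I(f)+4\pi I(\chi_{8n}),\qquad0\le\xi\le1. \tag{A5}
$$

Take $n=\ell^{1+\kappa}$ with $\kappa>0$. The Fourier transform of $\psi_n$, or of $\chi_{8n}$, is $O(n^d)$ everywhere. For $|q|>1/\ell$ it is $O(\ell^{-p})$ for every $p$. Hence

$$
K(b\psi_n)\le Cb\,\big(n^d\sqrt{W(\ell)}+\ell^{-p}\big),\qquad b\ge1,\quad\psi\in\mathcal B. \tag{A6}
$$

### Proof of Theorem 2 for the planar lattice

Fix an integer $J$. Put $n_0=\ell^{1+1/J}$, $A=n_0^{1/J}$, $n_j=n_0A^{-j}$, and $\varepsilon_j=\max_{\psi\in\mathcal B}K(A\psi_{n_j})$.

For $d=2$ we have $A^{d/2}=A$. Lemma 2 with $\kappa=J^{-2}$ and $p=3$ then gives

$$
\varepsilon_{j+1}\le CA^{1/J}(\varepsilon_j+A^{-3}),\qquad j<J.
$$

Since $n_J=1$, for large $\ell$ we have $1=\varepsilon_J\le CA(\varepsilon_0+A^{-3})$. So $\varepsilon_0\ge1/(CA)$, and (A6) yields $W(\ell)\ge n_0^{-4-4/J}/C$. As $J$ is arbitrary, this is (7) for large $\ell$. Bounded $\ell$ is covered because $W$ is nonincreasing. ∎

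## Appendix B: The sharp bound for a chain

From now on $d=1$.

### A rough bound on all shorter scales

**Lemma 3.** *Let $\kappa>0$, $b\ge n^\kappa$ and $g\ge n^{-10}$. Suppose $K(b\psi_n)\le b\sqrt{g/n}$ for all $\psi\in\mathcal B$. Then, for every profile $\phi$,*

$$
K(b'\phi_u)\le Cn^\kappa b'\sqrt{g/u}\qquad\text{whenever }n^{1/5}\le u\le nb^{-3/2},\quad b'\ge\sqrt b .
$$

*Proof.* Suppose the hypothesis holds at a scale $n_1\in[n^{1/5},n]$, with some amplitude $b_1\ge\sqrt b$ and constant $g_1\ge g$. It then holds for every amplitude $A\ge b_1$. For $A\le n_1$, Lemma 2 gives

$$
K(\sqrt A\,\phi_{n_1/A})\le Cn^{\kappa'}\sqrt A\,\sqrt{\frac{g_1}{n_1/A}},
$$

with $\kappa'$ as small as we wish. The term $n_1^{-p}$ has been absorbed by taking $p=30$. So the hypothesis passes to the scale $n_1/A$, for every amplitude at least $\sqrt A$.

Write $n/u=bA_1\cdots A_j$ with $\sqrt b\le A_i\le b$, where $1\le j\le2/\kappa$. Apply the step first with ratio $b$, and then with each $A_i$. After every step the amplitude $\sqrt b$ is allowed. Choosing $\kappa'$ small enough completes the proof. ∎

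We now fix

$$
\beta=\tfrac1{10},\qquad\delta=10^{-3},\qquad\eta=10^{-5},\qquad g=n_*^{-10},
$$

where the large number $n_*$ is chosen at the end. We call a scale $n\ge n_*$ *controlled* if, for every profile $\phi$,

$$
K(b\phi_u)\le Cn^\eta\,(b+b_0)\sqrt{g/u},\qquad n^{1/2}\le u\le n,\quad b\ge0,\quad b_0=n^{2\beta/3}. \tag{B1}
$$

### Folding a twist

Let $\theta=n^{\beta-1}$. Consider smooth functions $h$, supported in an interval of length $O(n^{1+\eta})$, with

$$
|h^{(r)}|\le C_r\,\theta\,n^{1-r},\qquad r\ge1. \tag{B2}
$$

Let $m$ be an integer with $n^{1-2\delta}\le m\le n^{1-\delta/3}$, and put $w=m^{1-5\delta}$. Let $\rho_w$ be a rescaling of a fixed smooth, even probability density, supported in $[-w,w]$.

Define the smoothed tent $T=\rho_w*(m-|x-m|)_+$. Let $\theta_j$ be the mean slope of $h$ on the block $[2jm,2(j+1)m]$. For signs $s_j=\pm1$, put

$$
h_s(x)=\sum_js_j\,\theta_j\,T(x-2jm).
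$$

**Lemma 4.** *If $n$ is controlled, then for every choice of signs*

$$
|D(h)-D(h_s)|\le Cn^{-\delta/10}\,\theta\sqrt{gn}.
$$

*Proof.* Cover the support of $h$ by $P=O(n^{1+\eta}/m)$ consecutive blocks, and note that $P=O(b_0)$. Call the points $y_k=km$ in these blocks *cuts*.

Let $h^0$ be the piecewise linear interpolation of $h$ at the points of $2m\mathbb Z$. Let $\sigma(x)$ equal $s_j$ on the first half of block $j$, $-s_j$ on its second half, and $+1$ outside the blocks. Write $\sigma_k$ for its value on $(y_k,y_{k+1})$. Then

$$
h_s=\rho_w*h_s^0,\qquad h_s^0(x)=\int_{-\infty}^x\sigma\,(h^0)' .
$$

We pass from $h$ to $h_s$ in four steps. A "bump" means a lattice translate of $b\phi_u$, where the profiles $\phi$ have uniformly bounded derivatives.

*(i) Straightening.* Put $f=\rho_w*h^0$. By (B2), for all $r\ge0$,

$$
|(h-f)^{(r)}(x)|\le C_r\,\frac{\theta m}n\,\big(w+\mathrm{dist}(x,2m\mathbb Z)\big)^{1-r}.
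$$

Use a partition of unity that is dyadic in this distance. It writes $h-f$ as a sum of $O(P)$ bumps at each dyadic scale $u\in[w,m]$, with amplitudes $O(\theta mu/n)$.

*(ii) Flattening at the cuts.* Choose $c_k\in4\pi\mathbb Z$ nearest to $h^0(y_k)$. The sum $\sum_k(\sigma_{k-1}-\sigma_k)c_k$ lies in $8\pi\mathbb Z$. It is $O(P)$, because the same sum with $h^0(y_k)$ in place of $c_k$ equals $h_s^0(+\infty)=0$.

Change one mid-block value $c_k$ by a multiple of $4\pi$ so that the sum vanishes. We still have $\sum_k|c_k-h^0(y_k)|=O(P)$.

Take a smooth $\zeta$, equal to one on $[-2,2]$ and supported in $(-3,3)$, and set

$$
f^\flat=f-\sum_k\zeta\Big(\frac{x-y_k}w\Big)(f-c_k).
$$

Then $f^\flat=c_k$ within distance $2w$ of $y_k$. The difference $f-f^\flat$ is a sum of $O(P)$ bumps of scale $w$ and amplitude $O(\theta w+P)$.

*(iii) Flipping.* Let $R$ rotate the spins about axis 1 by the angle $\frac\pi2\rho_w*(1-\sigma)$. This angle is a sum of $O(Pm/w)$ bumps of scale $w$ and amplitude $O(1)$.

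Away from the cuts, $R$ multiplies $S_x^3$ by $\sigma(x)$. Near the cuts, $e^{if^\flat(x)S^3_x}=1$. Therefore

$$
R\,e^{iQ(f^\flat)}R^\dagger=e^{iQ(f^\sharp)},\qquad f^\sharp(x)=\int_{-\infty}^x\sigma\,(f^\flat)' ,
$$

because $f^\sharp\equiv\sigma f^\flat$ modulo $4\pi$. The function $f^\sharp$ is smooth. It has compact support by our choice of the $c_k$.

*(iv) Removing offsets.* Between $y_k+3w$ and $y_{k+1}-3w$, the difference $h_s-f^\sharp$ equals the constant

$$
h_s^0(y_k)-f^\sharp(y_k)+\sigma_k\big(c_k-h^0(y_k)\big).
$$

This constant is $O(P)$, since $\sum_k|c_k-h^0(y_k)|=O(P)$. Within $3w$ of a cut, the $r$-th derivative of the difference is $O((\theta w+P)w^{-r})$.

So $h_s-f^\sharp$ is a sum of bumps of scale $w$. There are $O(Pm/w)$ of amplitude $O(P)$, and $O(P)$ of amplitude $O(\theta w+P)$.

Adding the costs of all these bumps with (A1) and (B1), we obtain

$$
\begin{aligned}
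|D(h)-D(h_s)|&\le Cn^\eta\sqrt g\,P\Big[\frac{\theta m^{3/2}}n+\theta\sqrt w+\frac{m\,b_0}{w^{3/2}}\Big]\\
&\le Cn^{2\eta}\,\theta\sqrt{gn}\,\Big[\sqrt{\frac mn}+\frac{\sqrt{nw}}m+\Big(\frac nw\Big)^{3/2}n^{-\beta/3}\Big].
\end{aligned}
$$

The first term in the last bracket is at most $n^{-\delta/6}$. The other two are at most $n^{-\delta}$, where we use $n/w\le n^{7\delta}$. Since $2\eta=\delta/50$, the lemma follows. ∎

### One step without loss

Call $h$ a *test function at scale $n$* if it satisfies the conditions stated at (B2), together with

$$
\int h'^2=\theta^2n\,(1+O(n^{-\delta})),\qquad\int h''^2=O(\theta^2/n).
$$

Define its normalized cost by

$$
g(h)=\frac3{\theta^2n}\int_0^1D(\xi h)^2\,d\xi .
$$

**Lemma 5.** *Let $n$ and $n'=n^{1-\delta}$ be controlled. Let $h$ be a test function at scale $n$ with $g(h)\le g$. Then, for every profile $\psi$ and $0\le\xi\le1$,*

$$
D(\xi\,n'^\beta\psi_{n'})^2\le n'^{\,2\beta-1}\Big[\xi^2g(h)\int\psi'^2+Cg\,n'^{-\delta/10}\Big]. \tag{B3}
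$$

*Proof.* Take $m=\lceil n^{1-3\delta/2}\rceil$. This value is allowed in Lemma 4 at both scales, with the same tent $T$. Put

$$
X_j=Q(T(\cdot-2jm)),\qquad Y_j=\theta_jX_j,\qquad Z=\sum_jY_j^2,\qquad\tau=n^{-\delta/10}.
$$

*From the test function to one tent.* For independent uniform signs,

$$
\mathbb E_sD(\xi h_s)^2=2\Big\langle1-\prod_j\cos\xi Y_j\Big\rangle .
$$

We claim that, pointwise,

$$
6\int_0^1\Big(1-\prod_j\cos\xi Y_j\Big)d\xi\ge(1-\tau)\min(\tau,Z). \tag{B4}
$$

If all $|Y_j|\le1$, the product is at most $\exp[-\xi^2\min(\tau,Z)/2]$, and (B4) follows from $1-e^{-t}\ge t-t^2/2$. If some $|Y_j|>1$, the left side is at least $3\int_0^1\sin^2(\xi Y_j)\,d\xi\ge3/4$. This proves the claim.

Applying Lemma 4 to $\xi h$, we obtain

$$
\langle\min(\tau,Z)\rangle\le\theta^2n\,\big[g(h)+Cgn^{-\delta/10}\big].
$$

Let $\Theta=\sum_j\theta_j^2$. The Poincaré inequality on each block gives $2m\Theta=\theta^2n(1+O(n^{-\delta}))$. By concavity and translation invariance,

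$$
\langle\min(\tau,\Theta X_0^2)\rangle\le\langle\min(\tau,Z)\rangle .
$$

With $\vartheta^2=\Theta/\tau$, this reads

$$
K(\vartheta T)^2\le2m\,\vartheta^2\,\tilde g,\qquad\tilde g=g(h)+Cgn^{-\delta/10}. \tag{B5}
$$

*From one tent to the new scale.* Let $\tilde h=\xi n'^\beta\psi_{n'}$. It has mean slopes $\tilde\theta_j$ on $O(n'/m)$ blocks. We use the elementary inequalities

$$
2\Big(1-\prod_j\cos t_j\Big)\le\sum_j\min(4,t_j^2),\qquad
\min(4,t^2X^2)\le\Big(\frac{t^2}{\vartheta^2}+4\Big)\min(1,\vartheta^2X^2).
$$

Together with (B5) and $2m\sum_j\tilde\theta_j^2\le\int\tilde h'^2$, they give

$$
\mathbb E_sD(\tilde h_s)^2\le\tilde g\,\Big[\int\tilde h'^2+C\vartheta^2n'\Big].
$$

Here $\int\tilde h'^2=\xi^2n'^{\,2\beta-1}\int\psi'^2$. Also $\vartheta^2\le\theta^2n^{1.6\delta}$, whereas $n'^{\,2\beta-2}=\theta^2n^{1.8\delta}$. Thus $\vartheta^2n'\le n'^{\,2\beta-1}n^{-\delta/5}$.

Lemma 4 at scale $n'$ replaces $\tilde h_s$ by $\tilde h$ and gives (B3). ∎

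### Proof of Theorem 2 for the chain

Suppose that

$$
W(\ell)\le c_0\,g\,\ell^{-3},
$$

where $c_0\le1$ is a small absolute constant and $\ell$ is large compared with $n_*$. We derive a contradiction. Put $n_j=\ell^{(1-\delta)^j}$, and stop at the first index $j_*$ with $n_{j_*}\le n_*^2$. All these scales exceed $n_*$.

*The largest scales.* Let $\kappa=\eta/10$ and $\bar n=\ell^{1+\kappa}$. By (A6) with $b=\ell^{\kappa/2}$,

$$
K(b\psi_{\bar n})\le Cb\sqrt{g\ell^{3\kappa}/\bar n},\qquad\psi\in\mathcal B.
$$

Lemma 3, with exponent $\kappa/3$, shows that every $n\in[\ell^{1/2},\ell]$ is controlled.

*The first test function.* Choose a real Schwartz function $\Phi$ with $\int\Phi'^2=1$, whose Fourier transform is supported in $[-1,1]$. Set

$$
h_0(x)=\ell^\beta\,\Phi(x/\ell)\,\chi(x/\bar n).
$$

This is a test function at scale $\ell$. Its Fourier transform is $\ell^{1+\beta}\hat\Phi(\ell q)+O(\ell^{-p})$ for every $p$. Since $\kappa<\beta$, (A5) gives

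$$
D(\xi h_0)\le C\ell^{1+\beta}\sqrt{W(\ell)}+O(\ell^{-p}).
$$

Hence $g(h_0)\le g/2$ when $c_0$ is small and $\ell$ is large.

*Induction.* For $j\ge1$ let $h_j=n_j^\beta\phi_{n_j}$, with a fixed profile satisfying $\int\phi'^2=1$. We show for $1\le j\le j_*$ that $n_j$ is controlled, that $g(h_j)\le g$, and that

$$
K(n_j^\beta\psi_{n_j})\le C_1\,n_j^\beta\sqrt{g/n_j},\qquad\psi\in\mathcal B, \tag{B6}
$$

where $C_1=2\,(1+\max_{\psi\in\mathcal B}\int\psi'^2)^{1/2}$. Assume these statements for the earlier indices.

If $n_j\ge\ell^{1/2}$, then $n_j$ is already known to be controlled. Otherwise $j>200$, and $i=j-200$ satisfies $n_i^{0.8}\le n_j\le n_i^{0.85}$. Apply Lemma 3, with exponent $\eta/2$, to (B6) at scale $n_i$. It covers all $u\in[n_i^{1/5},n_i^{0.85}]$ and all amplitudes above $n_i^{0.05}$. Since $n_i^{0.05}\le n_j^{2\beta/3}$, the scale $n_j$ is controlled.

In both cases the constants in (B1) are independent of $j$ and $n_*$. They come either from (A6) or from the fixed number $C_1$, so they do not accumulate.

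Lemma 5 now gives

$$
g(h_j)\le g(h_{j-1})+Cg\,n_j^{-\delta/10}.
$$

The scales form a doubly exponential sequence, so $\sum_{j\le j_*}n_j^{-\delta/10}$ tends to zero as $n_*\to\infty$, uniformly in $\ell$. For large $n_*$ the accumulated increase is at most $g/2$, and $g(h_j)\le g$.

For large $n_*$, the error term in the bracket of (B3) is also at most $g$. Then (B3) and (A1) give (B6), which closes the induction.

*The contradiction.* At $n=n_{j_*}\le n_*^2$, (B6) implies

$$
K(n\psi_n)\le C_1\sqrt{gn}\le C_1n_*^{-4},\qquad\psi\in\mathcal B.
$$

By (A4), the maximum of the left side over $\psi$ is at least $n_*^{-2}/C$. These bounds are incompatible once $n_*$ is a sufficiently large absolute constant.

Therefore $W(\ell)>c_0\,n_*^{-10}\,\ell^{-3}$ for all large $\ell$. Monotonicity of $W$ extends the bound, with a smaller constant, to all $\ell\ge1$. ∎

## References

1. E. Arimondo, Prog. Opt. **35**, 257 (1996).
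2. O. Dutta, M. Lewenstein and J. Zakrzewski, *Many body population trapping in ultracold dipolar gases*, arXiv:1310.7757.
3. C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388 (1969).
4. A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).
5. Y.-X. Zhang and K. Mølmer, Phys. Rev. Lett. **122**, 203605 (2019).
6. A. V. Poshakinskiy and A. N. Poddubny, *Dimerization of many-body subradiant states in waveguide quantum electrodynamics*, arXiv:2106.09423.
7. J. Shi and A. N. Poddubny, *Multimer states in multilevel waveguide QED*, arXiv:2406.12390.
8. A. Douglas et al., *Many-body super- and subradiance in ordered atomic arrays*, arXiv:2604.11795.
9. C. C. Rusconi et al., *Optical depth dictates universal bounds on many-body decay in atomic ensembles*, arXiv:2604.24680.
10. S. Barnoy Lapid and A. N. Poddubny, *Collective dissipation-coherence bound in strongly driven open quantum systems*, arXiv:2612.15034.
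11. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
12. Y. Onishi and L. Fu, *Topological bound on structure factor*, arXiv:2406.18654.
13. P. Glorioso et al., *Hydrodynamics in lattice models with continuous non-Abelian symmetries*, arXiv:2007.13753.
14. J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).
15. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
16. S. Torquato, Phys. Rep. **745**, 1 (2018).
17. M. Suzuki, J. Math. Phys. **32**, 400 (1991).
18. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chapter 9.
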